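# An elementary proof of the exponential lifting theorem for paramodular groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gritsenko and Nikulin attach to a nearly holomorphic Jacobi form of weight zero an infinite product, which is a meromorphic paramodular form with known divisor. We give a short, self-contained proof of their theorem. The continuation and the whole divisor come from one estimate, obtained by moving Hecke translates into the fundamental domain of $SL_2(\mathbb Z)$. Neither the circle method nor a regularized theta integral is used.

## §0. Introduction

The paper [GN] constructs Siegel modular forms for the paramodular groups $\Gamma_t$ by two liftings of Jacobi forms, one arithmetic and one exponential. Its product formulae, and through them its applications to Kac–Moody algebras and K3 surfaces, rest on the exponential lifting theorem [GN, Theorem 2.1]. This is the theorem whose proof we simplify. It says that for a Jacobi form $\phi=\sum f(n,l)q^nr^l$ of weight $0$ and index $t$ with integral coefficients, the product
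$$
B_\phi=q^Ar^Bs^C\prod_{(n,l,m)>0}(1-q^nr^ls^{tm})^{f(nm,l)}\tag{0.1}
$$
is a meromorphic modular form whose divisor is an explicit sum of Humbert surfaces.

The difficulty is that (0.1) converges only near infinity. For the continuation, [GN] appeals to Theorems 5.1 and 10.1 of Borcherds [Bo1]. There the Hardy–Ramanujan–Rademacher asymptotics of the coefficients (see [HM] for details) give a multivalued continuation, which must then be shown to be single-valued. The later proofs known to us use the regularized theta integral [Bo2], [Br], [K], and cover more general lattices. The convergence theorem for formal Fourier–Jacobi series [AIP] concerns holomorphic forms and does not compute divisors.

Our argument is as follows. Apart from a product of theta-functions, $\log B_\phi$ is a sum of translates of $\phi$ by integral matrices $M$ of determinant $j=1,2,\dots$, taken modulo $SL_2(\mathbb Z)$. Choose $M$ with $M\tau$ in the fundamental domain. Then the translate can be large only if
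$$
\frac{\operatorname{Im}M\tau}{j}=\frac{\operatorname{Im}\tau}{|c\tau+d|^2}\tag{0.2}
$$
is not small. This leaves finitely many lower rows $(c,d)$, *independently of $j$*. The singular terms belonging to one such row add up to the logarithm of a product which converges everywhere. All remaining terms form a geometrically convergent series. So the continuation is single-valued by construction, and all its zeros and poles are visible (Proposition 2.4).

The formal part of the proof, namely the Hecke series, the symmetry in $q$ and $s^t$, and the constant term of a form of weight two, is due to [Bo1] and [GN]. The closest relative of our estimate that we know is the asymptotic formula for Hecke transforms of the modular invariant in [BKLOR, Theorem 1.1(4)], proved there with Poincaré series and Kloosterman sums. Our auxiliary products resemble the local products of [BF].

In §1 we prove the two facts about $\Gamma_t$ that are needed. In §2 we prove the theorem, with one sign corrected (Remark 2.5). In §3 we add the arithmetic lifting, whose original proof is already elementary, and deduce the sum–product identity for the cusp form $\Delta_1$. No result of [GN] or [Bo1] is assumed.

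## §1. Jacobi forms and paramodular groups

### 1.1. Jacobi forms

Put $e(x)=\exp(2\pi ix)$. For a point $Z=(\tau,z,\omega)$ of the Siegel upper half-space $\mathbb H_2$ write
$$
Z=\begin{pmatrix}\tau&z\\ z&\omega\end{pmatrix},\quad
Y=\operatorname{Im}Z=\begin{pmatrix}v&y\\ y&w\end{pmatrix},\quad
\delta=w-\frac{y^2}{v}>0,\quad q=e(\tau),\ r=e(z),\ s=e(\omega).
$$
A real matrix $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of determinant $j>0$ is identified with the first matrix below. The second, with integral entries, runs through the Heisenberg group $H(\mathbb Z)$:
$$
\begin{pmatrix}a&0&b&0\\0&j&0&0\\c&0&d&0\\0&0&0&1\end{pmatrix},\qquad
[\lambda,\mu;\kappa]=\begin{pmatrix}1&0&0&\mu\\\lambda&1&\mu&\kappa\\0&0&1&-\lambda\\0&0&0&1\end{pmatrix}.
$$
Thus $h=[0,1;0]$ is the translation $z\mapsto z+1$, and
$$
MZ=\Bigl(M\tau,\ \frac{jz}{c\tau+d},\ j\omega-\frac{jcz^2}{c\tau+d}\Bigr),\qquad
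\operatorname{Im}M\tau=\frac{jv}{|c\tau+d|^2},\qquad \delta(MZ)=j\,\delta(Z).\tag{1.1}
$$
Let $\Gamma=SL_2(\mathbb Z)$, and let $\Gamma_0$ be its upper triangular subgroup.

A *Jacobi form* of weight $k$ and index $t$ is a holomorphic function $\phi(\tau,z)$ such that $\Phi(Z)=\phi(\tau,z)s^t$ transforms with weight $k$ under $\Gamma\ltimes H(\mathbb Z)$. The multiplier system is trivial unless one is named. The form is *nearly holomorphic* if the exponents of $q$ in it are bounded below. It is a *cusp form* if all its terms $q^nr^l$ have negative discriminant $l^2-4tn$.

Let $v_\eta$ be the multiplier system of $\eta(\tau)=q^{1/24}\prod_{n\ge1}(1-q^n)$, and let $v_H([\lambda,\mu;\kappa])=(-1)^{\lambda+\mu+\lambda\mu+\kappa}$. We use the classical fact that
$$
\vartheta(\tau,z)=q^{1/8}r^{1/2}(1-r^{-1})\prod_{n\ge1}(1-q^nr)(1-q^nr^{-1})(1-q^n)\tag{1.2}
$$
has weight $\frac12$, index $\frac12$ and multiplier system $v_\eta^3\times v_H$. Its zeros are simple and lie at $z\in\mathbb Z\tau+\mathbb Z$.

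### 1.2. Generators and Humbert surfaces

For $t\in\mathbb N$, the paramodular group $\Gamma_t$ consists of the matrices in $Sp_4(\mathbb Q)$ of the shape shown on the left, with all $*$ integral:
$$
\begin{pmatrix}*&t*&*&*\\ *&*&*&*/t\\ *&t*&*&*\\ t*&t*&t*&*\end{pmatrix},\qquad
V_t=\frac1{\sqrt t}\begin{pmatrix}0&t&0&0\\1&0&0&0\\0&0&0&1\\0&0&t&0\end{pmatrix}.
$$
The involution $V_t$ normalizes $\Gamma_t$ and exchanges $\tau$ with $t\omega$. Put $\Gamma_t^+=\Gamma_t\cup\Gamma_tV_t$ and $\Gamma'=V_t\Gamma V_t$. The parabolic subgroup $\Gamma_{\infty,t}$ consists of the elements of $\Gamma_t$ with second column $\pm e_2$. These are the matrices $\pm\gamma[\lambda,\mu;\kappa/t]$ with $\gamma\in\Gamma$ and $\lambda,\mu,\kappa\in\mathbb Z$. So it is generated by $-E_4$, $\Gamma$, $h$ and $\omega\mapsto\omega+1/t$.

The next two lemmas are known. The first is due to Gritsenko [G], and the second is a case of Eichler's criterion.

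**Lemma 1.1.** *The group $\Gamma_t^+$ is generated by $\Gamma_{\infty,t}$ and $V_t$.*

*Proof.* Let $(ta,b,tc,td)$ be the second column of an element of $\Gamma_t$. Its symplectic product with the fourth column is $1$, so $\gcd(ta,b,tc,d)=1$. Under left multiplication, $\Gamma$ acts on $(a,c)$ and $\Gamma'$ on $(b,d)$ in the standard way.

First make $b=c=0$, so that $\gcd(ta,d)=1$. Then $[1,0;0]$ replaces $b$ by $ta$, after which $\Gamma'$ makes $d=1$. Now $H(\mathbb Z)$ makes $a=c=0$, and $\Gamma'$ makes $(b,d)=(1,0)$. The resulting matrix lies in $\Gamma_{\infty,t}$. ∎

For $\ell=(X,l)$ with $X=\left(\begin{smallmatrix}x_1&x_2\\x_3&x_4\end{smallmatrix}\right)\in M_2(\mathbb Z)$ and $l\in\mathbb Z$, put
$$
\ell(Z)=x_1\tau+x_2+lz+tx_3(\tau\omega-z^2)+tx_4\omega,\qquad D(\ell)=l^2-4t\det X.
$$
If $D(\ell)>0$, let $\mathcal H_\ell\subset\mathbb H_2$ be the divisor $\ell(Z)=0$. The polynomial $\ell(Z)$ is irreducible, since it is linear or has quadratic part of rank three. Hence non-proportional $\ell$ give divisors without common components. By (1.1),
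$$
(c\tau+d)\,(X,l)(\gamma Z)=(X\gamma,l)(Z)\qquad\text{for }\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma.\tag{1.3}
$$
The *Humbert surface* $H_D(b)$, where $D=b^2-4ta>0$, is the image of $\{a\tau+bz+t\omega=0\}$ in $\Gamma_t^+\backslash\mathbb H_2$. Applying $-E_2\in\Gamma$ and $[\lambda,0;0]$ shows that it depends only on $D$ and $\pm b \bmod 2t$.

**Lemma 1.2.** *If $\ell=(X,b)$ is primitive, the image of $\mathcal H_\ell$ is $H_{D(\ell)}(b)$.*

*Proof.* By (1.3), $\Gamma$ multiplies $X$ on the right. The involution $V_t$ exchanges $x_1$ and $x_4$. This is an anti-automorphism of $M_2(\mathbb Z)$ preserving $\Gamma$, so $\Gamma'$ multiplies $X$ on the left. By elementary divisors we may take $X=\operatorname{diag}(n,m)$. Then $h$ changes $X$ into $\left(\begin{smallmatrix}n&b\\0&m\end{smallmatrix}\right)$, whose entries are coprime. Elementary divisors now give $X=\operatorname{diag}(nm,1)$. ∎

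## §2. The exponential lifting

### 2.1. The theorem

Let $\phi=\sum_{n,l\in\mathbb Z}f(n,l)q^nr^l$ be a nearly holomorphic Jacobi form of weight $0$ and index $t\in\mathbb N$. Put
$$
A=\frac1{24}\sum_lf(0,l),\quad B=\frac12\sum_{l>0}lf(0,l),\quad C=\frac14\sum_ll^2f(0,l),\quad
\nu_i=\sum_{n<0,\ l}\sigma_i(-n)f(n,l),
$$
where $\sigma_i(n)=\sum_{d\mid n}d^i$. Write $(n,l,m)>0$ if $m>0$, or $m=0<n$, or $m=n=0>l$.

**Theorem 2.1.** *Suppose that all $f(n,l)$ are integers. Then the product (0.1) converges when $\det Y$ is large and continues meromorphically to $\mathbb H_2$. It is a modular form of weight $f(0,0)/2$ for $\Gamma_t^+$. Its character, or multiplier system, is induced by $v_\eta^{24A}\times v_H^{2B}$ and by*
$$
B_\phi(V_tZ)=(-1)^{\nu_0}B_\phi(Z).\tag{2.1}
$$
*Its divisor consists of the Humbert surfaces $H_D(b)$, $D=b^2-4ta>0$, with multiplicities*
$$
m_{D,b}=\sum_{n>0}f(n^2a,nb).\tag{2.2}
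$$

As in [GN], multiplicities are orders of vanishing on $\mathbb H_2$.

### 2.2. The product near infinity

Invariance under $[\lambda,0;0]$ and $-E_2$ shows that $f(n,l)$ depends only on $D=l^2-4tn$ and $\pm l\bmod 2t$. So the maximum $f^*(D)$ of $|f(n,l)|$ for given $D$ is attained with $|l|\le t$. In particular there is an $N>0$ such that $f^*(D)=0$ for $D>N$. Put $\beta=\pi N/(2t)$.

Abbreviate $x_{n,l,m}=q^nr^ls^{tm}$. For $m>0$, completing the square gives
$$
|x_{n,l,m}|=\exp\Bigl(-2\pi tm\delta+\frac{\pi v}{2tm}(l^2-4tnm)-\frac{\pi v}{2tm}\Bigl(l+\frac{2tmy}v\Bigr)^2\Bigr).\tag{2.3}
$$
Let $\Phi=\phi s^t$, and let $\Phi^-$ be its singular part, that is, the sum of its terms with $l^2>4tn$. Constants implied by $\ll$ depend only on $\phi$.

**Lemma 2.2.** *For $v\ge\frac12$,*
$$
|\Phi(Z)-\Phi^-(Z)|\ll e^{-2\pi t\delta},\qquad |\Phi(Z)|\ll e^{\beta v-2\pi t\delta}.
$$

*Proof.* The sum $\sum_l\exp(-\pi v(l+\xi)^2/(2t))$ is bounded for $\xi\in\mathbb R$ and $v\ge\frac12$. So by (2.3) with $m=1$, the terms of discriminant $D$ contribute $\ll f^*(D)e^{\pi vD/(2t)}e^{-2\pi t\delta}$. The Fourier series of $\phi$ converges absolutely at $(i/2,0)$, so $\sum_Df^*(D)e^{\pi D/(4t)}<\infty$. Summing over $D\le0$ gives the first bound. Adding the terms with $0<D\le N$ gives the second. ∎

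**Lemma 2.3.** *For some $R>0$, the series $\sum_{(n,l,m)>0}|f(nm,l)x_{n,l,m}|$ converges locally uniformly on $U=\{\det Y>R\}$.*

*Proof.* If $v\le1$, the image of $\tau$ in the fundamental domain has imaginary part at most $1/v$. So Lemma 2.2 gives $|\phi(\tau,z)|\ll e^{\beta/v}$ for real $z$, whence $|f(n,l)|\ll e^{\beta/v+2\pi nv}$. Taking $v=n^{-1/2}$ and $|l|\le t$, we find an $R$ with $f^*(D)\ll e^{\pi\sqrt{R|D|}}$ for $D<0$.

Write $|x_{n,l,m}|=e^{-2\pi u}$ with $u=nv+ly+tmw$. If $D=l^2-4tnm<0$, then (2.3) gives
$$
u\ge tm\delta+\frac{v|D|}{4tm}\ge\sqrt{|D|\det Y}.
$$
The coefficients with $D\ge0$ are bounded. So on $U$ each term is $\ll e^{-\pi u}+e^{-2\pi u}$.

Only triples with $l^2\le4tnm+N$ occur, and finitely many of them have $n<0$. The others satisfy $|l|\le2\sqrt{tnm}+\sqrt N$, and therefore
$$
u\ge\bigl(1-|y|/\sqrt{vw}\bigr)(nv+tmw)-\sqrt N\,|y|.
$$
Since $|y|<\sqrt{vw}$, the series converges locally uniformly. ∎

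As the exponents are integers, $B_\phi$ is a nonzero meromorphic function on $U$. By (1.2), its factors with $m=0$, together with $q^Ar^Bs^C$, multiply to
$$
\psi(Z)=\eta(\tau)^{f(0,0)}\prod_{l>0}\Bigl(\frac{\vartheta(\tau,lz)s^{l^2/2}}{\eta(\tau)}\Bigr)^{f(0,l)}.
$$
Let $\mathcal M_j$ be the set of integral $2\times2$ matrices of determinant $j$. The $\sigma_1(j)\le j^2$ cosets in $\Gamma\backslash\mathcal M_j$ are represented by $\left(\begin{smallmatrix}a&b\\0&m\end{smallmatrix}\right)$ with $a,m>0$, $am=j$ and $b\bmod m$. Summation over $b$ gives
$$
\frac1j\sum_{b\bmod m}\Phi\Bigl(\begin{pmatrix}a&b\\0&m\end{pmatrix}Z\Bigr)=\frac1a\sum_{n,l}f(nm,l)\,x_{n,l,m}^a.\tag{2.4}
$$
The same holds for $\Phi^-$, with the right side restricted to $l^2>4tnm$.

We say that an identity holds *for large $w$* if it holds when $w$ exceeds a bound which is locally uniform in $(\tau,z)$. The part $m>0$ of the series in Lemma 2.3 tends to $0$ as $w\to\infty$. So for large $w$ we may expand logarithms, and (2.4) gives
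$$
B_\phi=\psi\,\exp\Bigl(-\sum_{j\ge1}L_j\Bigr),\qquad L_j(Z)=\frac1j\sum_{M\in\Gamma\backslash\mathcal M_j}\Phi(MZ).\tag{2.5}
$$

### 2.3. The continuation

For $m\ge1$ put
$$
P_m(Z)=\prod_{n,l:\ l^2>4tnm}(1-x_{n,l,m})^{f(nm,l)}.
$$
Only discriminants $0<l^2-4tnm\le N$ occur, and the exponents are bounded. The Gaussian factor in (2.3) therefore makes $P_m$ converge to a meromorphic function on *all* of $\mathbb H_2$.

Fix representatives $\gamma$ of $\Gamma_0\backslash\Gamma$. Up to sign, every nonzero integral row is $m$ times the lower row of $\gamma$ for a unique pair $(m,\gamma)$ with $m\ge1$. We say that a matrix with this lower row has *type* $(m,\gamma)$. By (1.1), a matrix $M\in\mathcal M_j$ of this type satisfies
$$
\operatorname{Im}M\tau=j\,m^{-2}\operatorname{Im}\gamma\tau.\tag{2.6}
$$

Fix $0<\varepsilon<1$ and consider the convex domain
$$
\Omega_\varepsilon=\{Z:\ |\tau|<1/\varepsilon,\ v>\varepsilon,\ \delta>\varepsilon\}.
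$$
Let $S$ be the set of types for which $\beta m^{-2}\operatorname{Im}\gamma\tau>\pi t\delta$ at some point of $\Omega_\varepsilon$. It is *finite*, because $v/|c\tau+d|^2\to0$ uniformly on $\Omega_\varepsilon$ as $(c,d)\to\infty$.

**Proposition 2.4.** *There is a holomorphic function $g$ on $\Omega_\varepsilon$ such that, on $\Omega_\varepsilon\cap U$,*
$$
B_\phi(Z)=e^{-g(Z)}\,\psi(Z)\prod_{(m,\gamma)\in S}P_m(\gamma Z).\tag{2.7}
$$
*For $(m,\gamma)\notin S$, no factor of $P_m(\gamma Z)$ has a zero or pole in $\Omega_\varepsilon$.*

*Proof.* Matrices of type $(m,\gamma)$ occur in $\mathcal M_j$ only when $m\mid j$. Modulo $\Gamma_0$ they are $\left(\begin{smallmatrix}j/m&b\\0&m\end{smallmatrix}\right)\gamma$ with $b\bmod m$. Let $\mathcal M_j^S$ be the set of these representatives for all types in $S$, and put
$$
L_j^S(Z)=\frac1j\sum_{M\in\mathcal M_j^S}\Phi^-(MZ).
$$
Formula (2.4) for $\Phi^-$, applied at the points $\gamma Z$, gives for large $w$
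$$
\prod_{(m,\gamma)\in S}P_m(\gamma Z)=\exp\Bigl(-\sum_{j\ge1}L_j^S(Z)\Bigr).\tag{2.8}
$$

Since $S$ is finite, (2.6) gives a $j_0$ such that $\operatorname{Im}M\tau>1$ throughout $\Omega_\varepsilon$ whenever $j\ge j_0$ and $M\in\mathcal M_j^S$. Fix $j\ge j_0$ and $Z\in\Omega_\varepsilon$. An element of $\Gamma$ relating two points of imaginary part greater than $1$ lies in $\Gamma_0$. Hence the matrices $M\in\mathcal M_j^S$ represent *distinct* cosets in $\Gamma\backslash\mathcal M_j$. For them, Lemma 2.2 and (1.1) give
$$
|\Phi(MZ)-\Phi^-(MZ)|\ll e^{-2\pi tj\delta}.
$$
In each remaining coset choose $M$ with $\operatorname{Im}M\tau\ge\frac12$. Its type is not in $S$, so $\beta\operatorname{Im}M\tau\le\pi tj\delta$ by (2.6). Lemma 2.2 now gives
$$
|\Phi(MZ)|\ll e^{-\pi tj\delta}.
$$
There are at most $j^2$ cosets, so
$$
|L_j-L_j^S|\ll j\,e^{-\pi t\varepsilon j}\qquad\text{on }\Omega_\varepsilon\quad(j\ge j_0).
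$$
Thus $g=\sum_{j\ge1}(L_j-L_j^S)$ is holomorphic on $\Omega_\varepsilon$. By (2.5) and (2.8), formula (2.7) holds for large $w$. It therefore holds on the convex set $\Omega_\varepsilon\cap U$.

Finally, let $(m,\gamma)\notin S$. By (2.3), every monomial occurring in $P_m(\gamma Z)$ has modulus at most
$$
\exp\bigl(-2\pi tm\delta+\beta m^{-1}\operatorname{Im}\gamma\tau\bigr)\le e^{-\pi tm\delta}<1.\qquad∎
$$

### 2.4. Proof of Theorem 2.1

*Continuation.* The right side of (2.7) is meromorphic on $\Omega_\varepsilon$. These connected domains increase to $\mathbb H_2$ as $\varepsilon\to0$, and the continuations agree by the identity theorem.

*Parabolic invariance.* Each $L_j$ is invariant under $\Gamma$, which permutes $\Gamma\backslash\mathcal M_j$. By (2.4) it is also invariant under $h$ and $\omega\mapsto\omega+1/t$, hence under $\Gamma_{\infty,t}$. An element of this group acts on $(\tau,z)$ and translates $\omega$ by a function of $(\tau,z)$. So for large $w$, formula (2.5) applies both to $Z$ and to its image. Thus $B_\phi$ transforms under $\Gamma_{\infty,t}$ as $\psi$ does, with weight $f(0,0)/2$ and multiplier system $v_\eta^{24A}\times v_H^{2B}$ on $\Gamma\ltimes H(\mathbb Z)$.

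*The involution.* The map $V_t$ preserves $U$ and sends $x_{n,l,m}$ to $x_{m,l,n}=x_{-m,-l,-n}^{-1}$. It permutes the factors of (0.1) with $n,m\ge0$.

On the finitely many factors with $n<0<m$, the substitution $(n,l,m)\mapsto(-m,-l,-n)$ preserves exponents. So the effect of $V_t$ on their product is to replace each $1-x$ by $1-x^{-1}=-x^{-1}(1-x)$. Writing $f=f(nm,l)$ and summing over these triples, we have
$$
\sum f=\nu_0,\qquad \sum lf=0,\qquad \sum mf=-\sum nf=\nu_1 .
$$
Taking $q^As^C$ into account, we obtain
$$
\frac{B_\phi(V_tZ)}{B_\phi(Z)}=(-1)^{\nu_0}\,e\bigl((\nu_1-A+C/t)(\tau-t\omega)\bigr).\tag{2.9}
$$

The Eisenstein series $\mathcal E_2=1-24\sum_{n\ge1}\sigma_1(n)q^n$ satisfies
$$
\mathcal E_2(\gamma\tau)=(c\tau+d)^2\mathcal E_2(\tau)+\frac{6}{\pi i}\,c(c\tau+d).
$$
Hence $\exp(\pi^2t\,\mathcal E_2(\tau)z^2/3)\,\phi(\tau,z)$ is invariant under $(\tau,z)\mapsto(\gamma\tau,z/(c\tau+d))$. Its coefficient of $z^2$, divided by $-2\pi^2$, is
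$$
G(\tau)=\sum_{n,l}l^2f(n,l)q^n-\frac t6\,\mathcal E_2(\tau)\sum_{n,l}f(n,l)q^n.
$$
So $G$ has weight $2$, and $G\,d\tau$ is a differential on the compact modular curve whose only possible pole is the cusp. By the residue theorem the constant term of $G$ vanishes. This constant term is $4(C-tA+t\nu_1)$. Thus (2.9) is (2.1), and Lemma 1.1 gives modularity under $\Gamma_t^+$.

*The divisor.* By Proposition 2.4, the divisor of $B_\phi$ is the locally finite sum of the divisors of $\psi$ and of all the $P_m(\gamma Z)$. By (1.3), the function $1-x_{n,l,m}(\gamma Z)$ vanishes exactly, and simply, on the $\mathcal H_\ell$ with
$$
\ell=\Bigl(\begin{pmatrix}n&p\\0&m\end{pmatrix}\gamma,\ l\Bigr),\qquad p\in\mathbb Z.
$$
Every pair $\pm(X,l)$ of positive discriminant in which $X$ has nonzero lower row occurs here exactly once, with exponent $f(nm,l)=f(\det X,l)$. The pairs with zero lower row are supplied once each by the zeros of $\vartheta(\tau,lz)$, $l>0$, with exponent $f(0,l)$. Therefore
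$$
\operatorname{div}B_\phi=\sum_{\pm(X,l):\ l^2>4t\det X}f(\det X,l)\,\mathcal H_{(X,l)}.
$$
Collecting the multiples of each primitive $(X,b)$ and applying Lemma 1.2 gives (2.2). ∎

**Remark 2.5.** In [GN, (2.5)] the sign in (2.1) is printed as $(-1)^{\nu_1}$. The two signs agree when $\phi$ has at most a simple pole in $q$, but not in general. For example, multiply $\vartheta(\tau,3z)/\vartheta(\tau,z)$ by the square of the modular invariant. The result begins with $q^{-2}(r+1+r^{-1})$, so $\nu_1-\nu_0=3$. The version with $\sigma_0$ already appears in [GPY, §3].

## §3. An application: the cusp form $\Delta_1$

### 3.1. The arithmetic lifting

The following is [GN, Theorem 1.12]. We include it to make the application self-contained. Its proof is a condensed form of the original one.

Let $Q\mid12$, $\mu\in(\mathbb Z/Q)^*$ and $\chi=v_\eta^{24/Q}$. It is classical that the character $\chi$ factors through $SL_2(\mathbb Z/Q)$. For an integral matrix $M$ of determinant $j\equiv\mu \bmod Q$ and for $\gamma\in\Gamma$, put
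$$
\chi'(M)=\chi(M\alpha^{-1}),\qquad\chi_\mu(\gamma)=\chi(\alpha\gamma\alpha^{-1}),\qquad \alpha=\operatorname{diag}(1,\mu)\in GL_2(\mathbb Z/Q).
$$

**Theorem 3.1.** *Let $\phi$ be a Jacobi cusp form of integral weight $k$, index $t\in\frac12\mathbb N$ and character $\chi\times v_H^{2t}$, and let $\Phi=\phi s^t$. Writing $(c,d)$ for the lower row of $M$, put*
$$
\operatorname{Lift}_\mu(\phi)=\sum_{j>0,\ j\equiv\mu\,(Q)}j^{k-1}\sum_{M\in\Gamma\backslash\mathcal M_j}\chi'(M)^{-1}(c\tau+d)^{-k}\Phi(MZ).
$$
*If $Qt\in\mathbb Z$, this is a cusp form of weight $k$ for $\Gamma_{Qt}^+$. When it is nonzero, its character is $\chi_\mu\times v_H^{2t}$ on $\Gamma\ltimes H(\mathbb Z)$, $e(\mu/Q)$ on $[0,0;1/(Qt)]$, and $(-1)^k$ on $V_{Qt}$. If $Qt\notin\mathbb Z$, the same holds for $\operatorname{Lift}_\mu(\phi)(\tau,2z,4\omega)$ with $4t$ in place of $t$. The map $\operatorname{Lift}_1$ is injective.*

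*Proof.* The second case is the first applied to $\phi(\tau,2z)$, so let $Qt\in\mathbb Z$. Since $\chi'(\gamma M)=\chi(\gamma)\chi'(M)$, the summands depend only on cosets.

The function $v^{k/2}|\Phi|e^{2\pi t\delta}$ is $\Gamma$-invariant. It is bounded by the argument of Lemma 2.2, as all discriminants are negative and bounded away from $0$. So each inner summand is $\ll(jv)^{-k/2}e^{-2\pi tj\delta}$, and the series converges locally uniformly. Since $\chi'(M\gamma)=\chi'(M)\chi_\mu(\gamma)$, it has weight $k$ and character $\chi_\mu$ under $\Gamma$.

Write $\phi=\sum f(n,l)q^{n/Q}r^{l/2}$, where $n\equiv1\bmod Q$ and $l\equiv2t\bmod 2$. Use the representatives $\left(\begin{smallmatrix}a&Qb\\0&m\end{smallmatrix}\right)$ and sum over $b$ as in (2.4):
$$
\operatorname{Lift}_\mu(\phi)=\sum_{\substack{a,n,m>0,\ l\\ am\equiv\mu,\ nm\equiv1\ (Q)}}a^{k-1}\chi\bigl(\operatorname{diag}(a^{-1},a)\bigr)f(nm,l)\bigl(q^{n/Q}r^{l/2}s^{tm}\bigr)^a.\tag{3.1}
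$$
Every unit modulo $Q$ is its own inverse, so $n\equiv m$ and (3.1) is unchanged by $Z\mapsto V_{Qt}Z$. The translation $\omega\mapsto\omega+1/(Qt)$ multiplies it by $e(\mu/Q)$. The translation $h$ multiplies it by $(-1)^{2t}$, because $a$ is odd when $2t$ is odd. Lemma 1.1 now gives modularity with the stated character.

For $g\in Sp_4(\mathbb Q)$, the vanishing of $\operatorname{Lift}_\mu(\phi)|_kg$ under the Siegel operator depends only on the $\Gamma_{Qt}$-orbit of the line $\mathbb Q\,ge_2$. The groups $\Gamma$ and $\Gamma'$ move every rational line into $\mathbb Qe_1+\mathbb Qe_2$, so it suffices to take $g$ block diagonal. Such a $g$ keeps the Fourier indices in (3.1) positive definite. Hence the lift is a cusp form. For $\mu=1$ its coefficient of $s^t$ is $\phi$, which gives injectivity. ∎

### 3.2. The identity

**Example 3.2** ([GN, Theorem 2.6]). Consider the Jacobi form of weight $0$ and index $3$
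$$
\phi_{0,3}=\Bigl(\frac{\vartheta(\tau,2z)}{\vartheta(\tau,z)}\Bigr)^2=\sum f_3(n,l)q^nr^l=r+2+r^{-1}+O(q).
$$
Its coefficients are integers by (1.2). The conditions $|l|\le3$, $n\ge0$ and $l^2>12n$ force $n=0$. So the only positive discriminant that occurs is $1$, with coefficient $1$. By Theorem 2.1, $B_{\phi_{0,3}}$ is holomorphic of weight $1$ for $\Gamma_3^+$. Its divisor is $H_1(1)$, the image of $\{z=0\}$.

Theorem 3.1 with $k=1$, $t=\frac12$ and $Q=6$ gives a cusp form $\Delta_1=\operatorname{Lift}_1(\eta\vartheta)$ of the same weight for the same group. It is odd in $z$, so it vanishes on $H_1(1)$. The quotient $\Delta_1/B_{\phi_{0,3}}$ is thus holomorphic of weight $0$ with a character of finite order. By the Koecher principle such a function is constant [F]. Both Fourier–Jacobi expansions begin with $\eta\vartheta s^{1/2}$, so
$$
\Delta_1=q^{1/6}r^{1/2}s^{1/2}\prod_{(n,l,m)>0}(1-q^nr^ls^{3m})^{f_3(nm,l)}.
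$$
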